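\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Smoothing twisted $k$-differentials by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bainbridge, Chen, Gendron, Grushevsky and M\"oller described the closure of a stratum of $k$-differentials in the space of pointed stable $k$-differentials. We give a short proof of their theorem, for all $k\geq1$ and all orders of zeros and poles, that does not assume the case of abelian differentials. A twisted $k$-differential is extended to a standard smoothing of the nodal curve, at the cost of one auxiliary pole on each component. The global residue condition lets us kill the periods around these poles by solving a linear system, and the poles are then removed by regluing disks.
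\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $k\geq 1$ and integers $\mu=(m_1,\ldots,m_n)$ with sum $k(2g-2)$. The stratum $\Omega^k\mathcal M_g(\mu)$ consists of the smooth pointed curves $(X,z_1,\ldots,z_n)$ of genus $g$ together with a meromorphic section of $K_X^k$ whose divisor is $\sum m_iz_i$. It lies in the moduli space of \emph{pointed stable $k$-differentials}, that is, of stable pointed curves with a non-zero section $\xi$ of $\omega_X^k(-\sum_{m_i<0}m_iz_i)$. Its closure there, taken modulo scaling of $\xi$, is the \emph{incidence variety compactification}. The points of this closure were determined in \cite{BCGGM1} for $k=1$ and in \cite{BCGGM2} for all $k$. Our purpose is to give a simpler proof of that result, whose statement we now recall.

Let $\Gamma$ be the dual graph of a stable pointed curve $X$, with vertex set $V$, and let $X_v$ be the normalization of the component indexed by $v$. A \emph{level graph} $\oG$ is $\Gamma$ with a total preorder $\succcurlyeq$ on $V$, also called a full order. Its equivalence classes are the \emph{levels}, and $X_{>L}$, $X_{\geq L}$ denote the subcurves above, respectively at or above, the level $L$. We name the ends of an edge $e$ so that $e^+\succcurlyeq e^-$, and write $q_e^\pm\in X_{e^\pm}$ for the two preimages of the node. The edge is \emph{horizontal} if its ends are on one level, in which case the signs are assigned arbitrarily, and \emph{vertical} otherwise.

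\begin{df}
A \emph{twisted $k$-differential $\eta$ of type $\mu$} consists of a non-zero meromorphic $k$-differential $\eta_v$ on each $X_v$, subject to three conditions.
\begin{itemize}
\item[(0)] Away from the nodes, the divisor of $\eta$ is $\sum m_iz_i$.
\item[(1)] The orders of $\eta$ at the two preimages of a node add up to $-2k$.
\item[(2)] If both orders are $-k$, the two leading coefficients differ by the factor $(-1)^k$.
\end{itemize}
\end{df}

Fix a primitive $k$-th root of unity $\zeta$. The \emph{canonical cover} of $X_v$ is the compact, possibly disconnected, Riemann surface of the $k$-th roots of $\eta_v$. It carries a tautological abelian differential $\wh\omega$ and a deck transformation $\tau$ of order $k$ with $\tau^*\wh\omega=\zeta\wh\omega$. A \emph{normalized cover} $\wh X\to X$ is obtained from the canonical covers by identifying the fibers over $q_e^+$ and $q_e^-$ for every $e$. The identification must commute with $\tau$, and $\wh\omega$ must have opposite residues at simple poles that are identified. Levels and marked points are pulled back to $\wh X$.

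\begin{df}
A twisted $k$-differential $\eta$ is \emph{compatible with $\oG$} if the following hold.
\begin{itemize}
\item[(3)] For every edge, $\ord_{q_e^+}\eta\geq-k$, with equality exactly when $e$ is horizontal.
\item[$(\wh4)$] Some normalized cover has this property: for each level $L$ and each connected component $\wh Y$ of $\wh X_{>L}$ on which no marked point is a pole of $\wh\omega$,
\begin{equation}\label{eq:hat}
\sum_q\Res_{q^-}\wh\omega=0,
\end{equation}
where $q$ runs over the nodes joining $\wh Y$ to level $L$.
\end{itemize}
\end{df}

\begin{thm}[{\cite[Theorem~1.5]{BCGGM2}}]\label{thm:main}
The incidence variety compactification of $\Omega^k\mathcal M_g(\mu)$ consists of those $(X,\xi,z_1,\ldots,z_n)$ for which one can find a level graph $\oG$ and a twisted $k$-differential $\eta$ of type $\mu$ such that
\begin{itemize}
\item[(i)] the top level of $\oG$ consists of the components where $\xi\not\equiv0$,
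\item[(ii)] $\eta$ is compatible with $\oG$,
\item[(iii)] $\eta=\xi$ on the top level.
\end{itemize}
\end{thm}

In \cite{BCGGM2} condition $(\wh4)$ is also translated into a \emph{global $k$-residue condition} (4) on $X$ itself. We prove this equivalence too, in Proposition~\ref{prop:four}.

The proof in \cite{BCGGM2} deduces necessity from the case $k=1$ and the properness of the space of admissible covers. For sufficiency it repeats the plumbing construction of \cite{BCGGM1} equivariantly. That construction is an induction on the levels, which uses normal forms at the nodes, adds modification differentials, and merges the zeros that these disperse. For $k=1$, sufficiency has also been proved by flat geometry \cite{BCGGM1} and by solving a jump problem \cite{HN}. The theorem is refined by the constructions of smooth compactifications in \cite{BCGGM3,CMZ,GHM}.

The shortest earlier proof that we know, and the closest to ours, is that of Temkin and Tyomkin \cite{TT} for $k=1$. They classify differentials on non-archimedean annuli by successive approximation, lift each component with prescribed periods, and glue the lifts using the classification. Brezner \cite{Br} extended their method to all $k$, obtaining the local lifts from the abelian case with the help of canonical covers.

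We do not glue differentials at the nodes. Instead we remove one ordinary point from each component. On the remaining affine curve, $\eta$ is a generator of a line bundle, so it extends to a standard smoothing with the correct zeros and poles. The missing disks can be filled in again once a $k$-th root of the extension has no period around them. Multiplying the extension by $h^k$ changes these periods \emph{linearly} in the function $h$, and one linear system makes all of them vanish. The argument treats all levels and all $k$ at once. It needs no normal form at a zero, pole or node, no merging of zeros, and no family of covers. Besides basic facts on families of nodal curves, it uses only Serre duality and vanishing on curves and Grauert's coherence theorem.

Several ingredients are borrowed. The limits $\eta_v$ in the proof of necessity are the scaling limits of \cite{BCGGM1}. The flows of Section~\ref{sec:flows} are a version, twisted by roots of unity, of the residue function of \cite{TT}, and they are close to the homological form of the residue condition in \cite[Proposition~6.3]{BCGGM2}. Root matchings are a coarse form of the prong-matchings of \cite{BCGGM3}, and the function $h$ takes over the role of the modification differentials. Regluing a disk at an ordinary point is the classical Schiffer variation. Our contribution is the passage to the affine curve and the resulting linearization.

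\smallskip
In Section~\ref{sec:flows} we rewrite $(\wh4)$ as a linear equation on the dual graph. In Section~\ref{sec:periods} we find the same equation among the periods of a degenerating family. Both directions of Theorem~\ref{thm:main} follow in Section~\ref{sec:proof}. Section~\ref{sec:four} treats condition (4).

\section{Root matchings and flows}\label{sec:flows}

The aim of this section is to express $(\wh4)$ in terms of linear algebra. We fix a level graph and a twisted $k$-differential $\eta$ satisfying (3). The word \emph{root} always means $k$-th root, and $U_k$ is the group of $k$-th roots of unity. Put
\[
\kappa_e=\ord_{q_e^+}\eta+k\geq0 .
\]
Let $E_k$ be the set of edges with $k\mid\kappa_e$. These are the edges for which $\eta$ has meromorphic roots near $q_e^\pm$, and they include the horizontal ones. Let $V_k$ be the set of vertices $v$ such that $\eta_v$ has a root on all of $X_v$ with poles only at the nodes. Every edge at a vertex of $V_k$ belongs to $E_k$.

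\subsection{Root matchings}

\begin{df}
A \emph{root matching} assigns to each $e\in E_k$ a $U_k$-equivariant bijection between the germs of roots of $\eta$ at $q_e^+$ and those at $q_e^-$. At a horizontal edge, matched roots are required to have opposite residues.

Given a root matching, a \emph{root on} a connected subcurve $Y$ is a collection of roots $\alpha_v$ of $\eta_v$, for $v\in Y$, that have poles only at the nodes of $X$ and are matched at every node of $Y$.
\end{df}

By (2) there is exactly one allowed bijection at a horizontal edge. At a vertical edge of $E_k$ there are $k$. We consider the following condition on a root matching.
\begin{itemize}
\item[(R)] For each level $L$, each connected component $Y$ of $X_{>L}$ and each root $\alpha$ on $Y$, we have $\sum_e\Res_{q_e^-}\alpha_e=0$. Here $e$ runs over the edges joining $Y$ to level $L$, and $\alpha_e$ is the germ at $q_e^-$ matched with $\alpha$.
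\end{itemize}

\begin{lm}\label{lm:cover}
Condition $(\wh4)$ holds if and only if some root matching satisfies \textup{(R)}.
\end{lm}

\begin{proof}
For $e\in E_k$, the points of the canonical covers over $q_e^\pm$ are the germs of roots, so gluing these fibers amounts to choosing a root matching. For $e\notin E_k$, the two fibers are $\tau$-orbits of the same size $\gcd(k,\kappa_e)$ and contain no simple poles, so they can always be glued. Thus every normalized cover determines a root matching, and every root matching arises.

Let $\wh Y$ be a connected component of $\wh X_{>L}$, lying over the component $Y$ of $X_{>L}$. If some $\tau^j\neq1$ preserves $\wh Y$, it permutes the nodes in \eqref{eq:hat}. The sum then equals $\zeta^j$ times itself, so it vanishes. Otherwise $\wh Y$ has $k$ disjoint translates and maps isomorphically to $Y$. The components of this second kind that have no marked pole are exactly the roots on $Y$, and for them \eqref{eq:hat} is the equation in (R).
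\end{proof}

\subsection{Flows}\label{subsec:flows}

Fix a root matching. Choose a root $\omega_v$ of $\eta_v$ for each $v\in V_k$. For each $e\in E_k$ choose matched roots $\beta_e^\pm$ at $q_e^\pm$, and put $r_e=\Res_{q_e^-}\beta_e^-$. If $e^\pm\in V_k$, define $\theta_e^\pm\in U_k$ by $\omega_{e^\pm}=\theta_e^\pm\beta_e^\pm$. Otherwise put $\theta_e^\pm=0$. In the vector space with basis $\{[v]:v\in V_k\}$ we set
\[
\partial e=\theta_e^+[e^+]-\theta_e^-[e^-]\qquad(e\in E_k).
\]
A \emph{depth function} is a map $d:V\to\mathbb Z_{\geq0}$ with minimum $0$ such that $v\succcurlyeq w$ if and only if $d_v\leq d_w$. We write $d_e=d_{e^-}$ for the depth of the lower end of $e$. A \emph{flow} is a collection of convergent power series $R_e\in\CC\{t\}$, for $e\in E_k$, such that
\begin{equation}\label{eq:flow}
R_e(0)=r_e\qquad\text{and}\qquad\sum_{e\in E_k}t^{d_e}R_e\,\partial e=0 .
\end{equation}

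\begin{lm}\label{lm:flow}
For any depth function, a flow exists if and only if the root matching satisfies \textup{(R)}.
\end{lm}

\begin{proof}
Put $b_j=\sum_{d_e=j}r_e\,\partial e$ and let $B_j$ be the span of the $\partial e$ with $d_e<j$. If a flow exists, the coefficient of $t^j$ in \eqref{eq:flow} shows that $b_j\in B_j$. Conversely, relations $b_j+\sum_{d_e<j}c_{e,j}\,\partial e=0$, one for each value $j$ of $d$, give the flow $R_e=r_e+\sum_{j>d_e}c_{e,j}t^{j-d_e}$. It remains to see that, for the level $L$ of depth $j$, the condition $b_j\in B_j$ is (R) at level $L$.

If $v\in V_k$ has depth $j$, the coefficient of $[v]$ in $b_j$ is minus the sum of all residues of $\omega_v$, which is zero. So $b_j$, like $B_j$, lies in the span of the $[v]$ above level $L$. We regard a linear form on this span as a function $\lambda$ on the vertices above level $L$ that vanishes outside $V_k$. It kills $B_j$ exactly when
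\[
\lambda_{e^+}\theta_e^+=\lambda_{e^-}\theta_e^-\qquad\text{for all $e\in E_k$ with $d_e<j$.}
\]
If $\lambda_v\neq0$, then all edges at $v$ lie in $E_k$, and these equations give $\lambda_w\in U_k\lambda_v$ for every neighbor $w$ above level $L$. Hence the annihilator of $B_j$ is spanned by solutions that take values in $U_k$ on one connected component $Y$ of $X_{>L}$ and vanish elsewhere. For such a function the equations say precisely that $(\lambda_v\omega_v)$ is a root on $Y$, and
\[
\lambda(b_j)=\sum_{e^+\in Y,\ d_e=j}\lambda_{e^+}\theta_e^+r_e
\]
is the sum in (R) for this root.
\end{proof}

\begin{exa}
In \cite[Example~4.3]{BCGGM2}, $k=2$ and there are three vertices $u\succ v\succ w$. Take $V_k=\{u,v\}$. Two edges with $r_1=r_2=0$ join $u$ to $v$, and a third joins $v$ to $w$. For suitable choices of roots,
\[
\partial e_1=[u]-[v],\qquad\partial e_2=\pm[u]-[v],\qquad\partial e_3=[v],
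\]
where the sign depends on the root matching. With the plus sign, a flow exists only if $r_3=0$. With the minus sign there is always the flow $R_1=R_2=\frac12r_3t^{d_w-d_v}$, $R_3=r_3$.
\end{exa}

\section{Periods in degenerating families}\label{sec:periods}

We now define the periods of an extension of $\eta$ to nearby smooth curves. We show that they satisfy one relation for each vertex of $V_k$ and are otherwise independent.

Choose on each $X_v$ a point $p_v$ that is neither a node nor marked. Put $P=\sum p_v$ and $X^\circ=X\setminus P$. The divisor $P$ is ample, so $X^\circ$ is an affine curve.

\subsection{Extensions}

A \emph{smoothing} of $X$ is a family $f:\calX\to\Delta$ of stable pointed curves over a disk with coordinate $t$, whose central fiber is $X$ and whose other fibers $X_t$ are smooth. We denote the marked sections by $Z_i$, and we shrink $\Delta$ whenever necessary. Near the node $e$ the family has an equation $xy=t^{a_e}$, where $x$ restricts to a coordinate at $q_e^+$ and $y$ to one at $q_e^-$. There the relative dualizing sheaf $\omega_f$ is generated by $dx/x=-dy/y$.

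\begin{df}\label{df:ext}
An \emph{extension} of $\eta$ with depth function $d$ is a meromorphic section $\Xi$ of $\omega_f^k$ on a neighborhood of $X^\circ$ in $\calX$ with the following properties.
\begin{itemize}
\item[(a)] At the smooth points of $X^\circ$ on $X_v$, the section $t^{-kd_v}\Xi$ generates $\omega_f^k(-\sum m_iZ_i)$ and restricts to $\eta_v$.
\item[(b)] At each node, $a_e\kappa_e=k(d_{e^-}-d_{e^+})$, and $\Xi$ is a unit times
\[
\nu_e=t^{kd_{e^+}}x^{\kappa_e}(dx/x)^k=t^{kd_{e^-}}y^{-\kappa_e}(-dy/y)^k .
\]
\end{itemize}
\end{df}

If $c$ is the value of this unit at the node, the leading terms of $\eta$ on the two branches are
\begin{equation}\label{eq:lead}
c\,x^{\kappa_e}(dx/x)^k\qquad\text{and}\qquad c\,y^{-\kappa_e}(-dy/y)^k .
\end{equation}
For $e\in E_k$, the roots of $\Xi$ near the node have the form
\[
\sigma_e=G\,t^{d_{e^+}}x^{\kappa_e/k}\,dx/x=-G\,t^{d_{e^-}}y^{-\kappa_e/k}\,dy/y
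\]
with $G$ a unit. The restrictions of $t^{-d_{e^\pm}}\sigma_e$ to the respective branches are roots of $\eta$ with leading terms
\begin{equation}\label{eq:leadroot}
s\,x^{\kappa_e/k}\,dx/x\qquad\text{and}\qquad-s\,y^{-\kappa_e/k}\,dy/y,\qquad\text{where } s^k=c .
\end{equation}
Pairing them defines the root matching \emph{induced} by $\Xi$. We use the notation of Section~\ref{subsec:flows} for this matching, and we choose $\sigma_e$ to be the root that gives $\beta_e^\pm$.

For $v\notin V_k$, let $\omega_v$ be a root of $\eta_v$ on a small disk around $p_v$. Now let $v$ be any vertex. By (a), at each smooth point of $X^\circ$ where $\omega_v$ is defined there is a unique germ $\sigma_v$ of a root of $\Xi$ such that $t^{-d_v}\sigma_v$ restricts to $\omega_v$. By uniqueness these germs fit together. They are holomorphic also at the marked points, since on a component in $V_k$ each $m_i$ is a non-negative multiple of $k$.

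\subsection{Periods}

For a function $h$ holomorphic near $X^\circ$ in $\calX$, and for $e\in E_k$ and $v\in V$, define
\[
I_e(h)=\frac{t^{-d_e}}{2\pi i}\oint_{|y|=\varepsilon}h\sigma_e,\qquad
I_v(h)=\frac{t^{-d_v}}{2\pi i}\oint_{C_v}h\sigma_v .
\]
The integrals are taken in $X_t$, the radius $\varepsilon$ is small and fixed, and $C_v$ is a small circle around $p_v$ transported to the nearby fibers. These periods belong to $\CC\{t\}$ and are $\CC\{t\}$-linear in $h$. Their values at $t=0$ are
\begin{equation}\label{eq:res}
\Res_{q_e^-}(h\beta_e^-)\qquad\text{and}\qquad\Res_{p_v}(h\omega_v).
\end{equation}

\begin{lm}\label{lm:cauchy}
For every such $h$,
\[
\sum_{v\in V_k}t^{d_v}I_v(h)\,[v]=\sum_{e\in E_k}t^{d_e}I_e(h)\,\partial e .
\]
\end{lm}

\begin{proof}
Let $v\in V_k$ and let $t\neq0$ be small. Consider the compact piece of $X_t$ near $X_v$ that is bounded by $C_v$, the circles $|x|=\varepsilon$ of the edges with $e^+=v$, and the circles $|y|=\varepsilon$ of the edges with $e^-=v$. The form $h\sigma_v$ is holomorphic on this piece, and on the circle near $q_e^\pm$ it equals $\theta_e^\pm h\sigma_e$. In the annulus $xy=t^{a_e}$, the circle $|x|=\varepsilon$ is homologous to the negative of $|y|=\varepsilon$. Cauchy's theorem therefore gives
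\[
t^{d_v}I_v(h)-\sum_{e^+=v}\theta_e^+t^{d_e}I_e(h)+\sum_{e^-=v}\theta_e^-t^{d_e}I_e(h)=0 .\qedhere
\]
\end{proof}

\begin{lm}\label{lm:onto}
Let $A$ be the ring of regular functions on $X^\circ$. The residues \eqref{eq:res}, for $e\in E_k$ and $v\notin V_k$, define a surjection $A\to\CC^{E_k}\oplus\CC^{V\setminus V_k}$.
\end{lm}

\begin{proof}
Fix an integer $N$ larger than all $\kappa_e/k$, and let $e\in E_k$. Since $X^\circ$ is affine, some $h\in A$ is congruent to $y^{\kappa_e/k}$ at the node $e$ and to $0$ at the other nodes, modulo the $N$-th powers of the maximal ideals. Its residue \eqref{eq:res} is non-zero for $e$ and zero for the other edges. So $A$ surjects onto $\CC^{E_k}$, and it remains to obtain the basis vector of each $v\notin V_k$.

Let $D$ be $N$ times the sum of the preimages of nodes on $X_v$. Let $A_v$ be the space of regular functions on $X_v\setminus\{p_v\}$ that vanish on $D$. Extended by zero, these are elements of $A$ for which all residues \eqref{eq:res} vanish, except possibly the one at $p_v$. Suppose that this one also vanishes on all of $A_v$.

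The group $H^1(X_v,\calO(-D))$ is the space of principal parts at $p_v$ modulo those of elements of $A_v$. So $\Res_{p_v}(\,\cdot\,\omega_v)$ is a linear form on this group. By Serre duality it equals $\Res_{p_v}(\,\cdot\,\alpha)$ for some $\alpha\in H^0(X_v,K_{X_v}(D))$. Evaluating on all principal parts shows that $\alpha=\omega_v$ near $p_v$. Hence $\alpha^k=\eta_v$ on $X_v$, and $\alpha$ has poles only at the nodes. This contradicts $v\notin V_k$.
\end{proof}

\section{The incidence variety compactification}\label{sec:proof}

We can now prove Theorem~\ref{thm:main}, beginning with necessity. The stratum is a locally closed algebraic subset of the space of pointed stable $k$-differentials. By the curve selection lemma, a point $(X,\xi,z_1,\ldots,z_n)$ therefore lies in its closure exactly when there are a smoothing $\calX$ and a section $\Xi$ of $\omega_f^k(-\sum_{m_i<0}m_iZ_i)$ on $\calX$ that restricts to $\xi$ on $X$ and has divisor $\sum m_iZ_i$ on the other fibers.

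\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
Let $(\calX,\Xi)$ be as above. After the base change $t\mapsto t^k$, the vanishing order of $\Xi$ along $X_v$ is $kd_v$ for an integer $d_v\geq0$. It is zero exactly where $\xi\not\equiv0$. Let $\oG$ be the level graph with depth function $d$, and put $\eta_v=(t^{-kd_v}\Xi)|_{X_v}$ away from the nodes. Then (i) and (iii) hold. Away from the nodes the divisor of $\Xi$ is $\sum m_iZ_i+\sum kd_vX_v$, which gives (0) and property (a) of Definition~\ref{df:ext}.

At a node $xy=t^a$, write $\Xi=t^{kd_{e^+}}F\,(dx/x)^k$ and put $b=k(d_{e^-}-d_{e^+})\geq0$. If $B$ is the branch $\{x=t=0\}$, then $F$ has divisor $bB$ and $x$ has divisor $aB$. The surface is normal, so $F$ is holomorphic and $F^a/x^b$ is a unit. Restricting to the other branch gives $b=a\kappa$, where $\kappa$ is the order of $F$ on that branch at $x=0$. So $F/x^\kappa$ has trivial divisor and is a unit. This is property (b), with $\kappa_e=\kappa$. In particular $\eta$ is meromorphic with leading terms \eqref{eq:lead}, and $\kappa_e=0$ exactly when $d_{e^+}=d_{e^-}$. Conditions (1), (2) and (3) follow.

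Thus $\Xi$ is an extension of $\eta$. Property (a) also holds at the points $p_v$, so $I_v(1)=0$ for all $v$. By Lemma~\ref{lm:cauchy}, the series $R_e=I_e(1)$ form a flow. Lemmas~\ref{lm:flow} and~\ref{lm:cover} now give $(\wh4)$.
\end{proof}

For the converse we use a standard fact about a smoothing.
\begin{itemize}
\item[$(*)$] If $\calF$ is a line bundle on $\calX$ with $H^1(X,\calF|_X)=0$, then every section of $\calF|_X$ extends to $\calX$ after shrinking $\Delta$.
\end{itemize}
Indeed, the stalk $S=(R^1f_*\calF)_0$ is a finitely generated $\CC\{t\}$-module, because direct images of coherent sheaves under proper maps are coherent \cite[Chapter~10]{GR}. The cohomology sequence of $0\to\calF\xrightarrow{t}\calF\to\calF|_X\to0$ shows that $S=tS$. Hence $S=0$, and the same sequence shows that restriction to $X$ is surjective.

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
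Let $\oG$ and $\eta$ satisfy (i)--(iii). Choose a depth function $d$ whose values are divisible by all non-zero $\kappa_e$. Put $a_e=k(d_{e^-}-d_{e^+})/\kappa_e$ for vertical edges and $a_e=1$ for horizontal ones. By Lemmas~\ref{lm:cover} and~\ref{lm:flow} there is a root matching that admits a flow $(R_e)$.

\smallskip
\emph{Step 1. Extending $\eta$ with poles at $P$.} Choose local coordinates $x$ at $q_e^+$ and $y$ at $q_e^-$ in which $\eta$ has leading terms of the form \eqref{eq:lead} and, if $e\in E_k$, matched roots have leading terms of the form \eqref{eq:leadroot}. At a horizontal edge any coordinates will do. At a vertical edge it is enough to multiply $x$ by a constant.

Let $\calX$ be the usual smoothing obtained by opening the nodes in these coordinates. It is glued from charts $xy=t^{a_e}$ and the product of $\Delta$ with the complement of small neighborhoods of the nodes. The sections $Z_i$ and the divisor $\calP=P\times\Delta$ lie in the product part.

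Let $\calN$ be the sheaf of meromorphic sections of $\omega_f^k$ that is generated by $\nu_e$ on the chart of $e$ and equals $t^{kd_v}\omega_f^k(-\sum m_iZ_i)$ on the product part belonging to $X_v$. These prescriptions agree on the overlaps, where $x$ or $y$ is a unit, so $\calN$ is a line bundle. By \eqref{eq:lead}, the $t^{kd_v}\eta_v$ define a nowhere vanishing section of $\calN|_X$. In particular $\calN|_X\cong\calO_X$.

Since $P$ is ample, $H^1(X,\calO_X(MP))=0$ for all large $M$. Applying $(*)$ to $\calN(M\calP)$, we extend our section to a section $\Xi$ of $\calN$ on $\calX\setminus\calP$. It generates $\calN$ along $X^\circ$, so it is an extension of $\eta$. By \eqref{eq:leadroot} it induces the given root matching. Applying $(*)$ to $\calO(M\calP)$, we see also that each element of $A$ extends to a holomorphic function on $\calX\setminus\calP$.

\smallskip
\emph{Step 2. Killing the periods around $P$.} By Lemma~\ref{lm:onto}, we can choose such functions $h_j$ for which the vectors
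\[
\bigl((I_e(h_j))_{e\in E_k},\ (I_v(h_j))_{v\notin V_k}\bigr)
\]
form a basis at $t=0$, and hence a basis over $\CC\{t\}$. The series $R_e-I_e(1)$ and $I_v(1)$ vanish at $t=0$. So there is a function $h=1+t\sum_jc_j(t)h_j$ with
\[
I_e(h)=R_e\quad(e\in E_k),\qquad I_v(h)=0\quad(v\notin V_k).
\]
As $(R_e)$ is a flow, Lemma~\ref{lm:cauchy} shows that $I_v(h)=0$ for $v\in V_k$ as well.

\smallskip
\emph{Step 3. Regluing the disks.} Near $p_v$ use the coordinate $z=\int_{p_v}\omega_v$, and fix a small $\delta>0$. For small $t$, the form $t^{-d_v}h\sigma_v$ is holomorphic on the annulus $\delta<|z|<3\delta$ in $X_t$. By Step~2 its period is zero. It therefore equals $dw$ on each fiber, for a holomorphic function $w(z,t)$ with $w(z,0)=z$.

For small $t$, the function $w$ is thus a coordinate on a fixed neighborhood of the circle $|z|=2\delta$, and $|w|=2\delta$ is a Jordan curve close to that circle, with $|w|$ increasing outwards. Cut each fiber along this curve, discard the disk containing $p_v$, and attach the disk $|w|\leq2\delta$ by means of $w$. We do this for every $v$. Since $w$ is holomorphic in $(z,t)$ and nothing changes at $t=0$, the result is again a smoothing $f':\calX'\to\Delta$ of $X$.

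Define $\Xi'$ to be $t^{kd_v}(dw)^k$ on the new disks and $h^k\Xi$ elsewhere. The two expressions agree near the cuts. Since $h=1$ on $X^\circ$, the section $\Xi'$ has properties (a) and (b) at \emph{all} points of the compact curve $X$. So its divisor is $\sum m_iZ_i$ on the fibers over small $t\neq0$. As $d_v\geq0$ and $\kappa_e\geq0$, it is a holomorphic section of $\omega_{f'}^k(-\sum m_iZ_i)$. Its restriction to $X_v$ is $\eta_v$ if $d_v=0$ and zero otherwise. By (i) and (iii), its restriction to $X$ is $\xi$.
\end{proof}

\section{The global $k$-residue condition}\label{sec:four}

This section, which is not needed for Theorem~\ref{thm:main}, compares (R) with the condition of \cite[Definition~1.4]{BCGGM2}. The argument is that of \cite[Section~5]{BCGGM2}, shortened by the use of root matchings. The \emph{$k$-residue} of $\eta$ at $q_e^-$ is $r_e^k$ for $e\in E_k$, and zero for the other edges.

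\begin{df}
A twisted $k$-differential satisfying (3) satisfies \emph{condition} (4) if, for each level $L$ and each connected component $Y$ of $X_{>L}$, at least one of the following is true.
\begin{itemize}
\item[i)] Some $z_i\in Y$ has $m_i<0$.
\item[ii)] Some $\eta_v$ with $v\in Y$ has no meromorphic root on $X_v$.
\item[iii)] All $\eta_v$ with $v\in Y$ have roots, but these cannot be chosen with opposite residues at all horizontal nodes of $Y$.
\item[iv)] There are roots $\alpha_v$ of the $\eta_v$, $v\in Y$, with opposite residues at all horizontal nodes of $Y$, a level $K>L$, and numbers $\zeta_e\in U_k$ indexed by the set $E$ of vertical edges of $Y$ with lower end on level $K$, such that
\begin{equation}\label{eq:sum}
\sum_{e\in E,\ e^+\in T}\zeta_e\Res_{q_e^-}\alpha_{e^-}=0
\end{equation}
for every connected component $T$ of $Y_{>K}$, and
\begin{equation}\label{eq:loop}
\prod_{e\in\gamma\cap E}\zeta_e^{\pm1}\neq1
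\end{equation}
for some directed simple loop $\gamma$ in the dual graph of $Y_{\geq K}$. The exponent records whether $\gamma$ runs up or down $e$.
\item[v)] The $k$-residues at the lower ends of the edges joining $Y$ to level $L$ have $k$-th roots that add up to zero.
\end{itemize}
\end{df}

In \cite{BCGGM2}, case v) is written as the vanishing of the product of all such sums. In iv) we have made explicit the normalization at horizontal nodes that is in force in \cite[Proposition~5.8]{BCGGM2}.

\begin{prop}\label{prop:four}
For a twisted $k$-differential satisfying \textup{(3)}, conditions $(\wh4)$ and \textup{(4)} are equivalent.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:cover} we may replace $(\wh4)$ by the existence of a root matching satisfying (R).

We start with an observation. Fix a root matching, a component $Y$ for which i) and ii) fail, and a level $K>L$. Suppose that the roots $\alpha_v$, $v\in Y$, are matched at the horizontal nodes of $Y$ and at all nodes of $Y_{>K}$. For $e\in E$ define $\zeta_e$ by requiring that $\alpha_{e^+}$ be matched with $\zeta_e\alpha_{e^-}$. Then \eqref{eq:sum} is (R) for $T$ at level $K$. The roots on a connected component $W$ of $Y_{\geq K}$ are the collections $(\lambda_v\alpha_v)$, $\lambda_v\in U_k$, with $\lambda_{e^-}=\zeta_e\lambda_{e^+}$ on the edges of $W$ in $E$ and $\lambda_{e^-}=\lambda_{e^+}$ on its other edges. So $W$ has no root exactly when it contains a simple loop satisfying \eqref{eq:loop}.

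Assume (R), and let $Y$ be a component for which i)--iii) fail. If there is a root on $Y$, then (R) gives v). Otherwise let $K>L$ be the highest level such that some connected component of $Y_{\geq K}$ has no root. Choose a root on each connected component of $Y_{>K}$. Since iii) fails, we can choose roots at the remaining vertices of $Y$ that are matched at the horizontal nodes. The observation gives iv).

Now assume (4). We choose a root matching from the top level downwards. At stage $K$ we treat each connected component $W$ of $X_{\geq K}$ separately. We choose the matchings at its vertical edges with lower end on level $K$ so that (R) holds at level $K$ for the components of $W_{>K}$. Among such choices we take, if possible, one that leaves $W$ without a root. Later stages affect neither property.

We must show that (R) can be achieved at stage $L$, once the higher stages are complete. Distinct components $Y$ of $X_{>L}$ involve disjoint sets of edges, and only those with a root impose a condition. Let $\alpha'$ be a root on $Y$. Then i)--iii) fail.

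Suppose that iv) holds. The $\alpha_v$ above level $K$ do not appear in \eqref{eq:sum} or \eqref{eq:loop}, so we may take them equal to $\alpha'_v$. Let $W$ be the connected component of $Y_{\geq K}$ containing $\gamma$. By the observation, matching $\alpha_{e^+}$ with $\zeta_e\alpha_{e^-}$ was an allowed choice for $W$ at stage $K$, and it leaves $W$ without a root. So the choice actually made also leaves $W$ without a root. This is absurd, because $\alpha'$ restricts to one.

Hence v) holds. It provides germs of roots, at the lower ends of the edges joining $Y$ to level $L$, whose residues add up to zero. Matching $\alpha'$ with these germs gives (R) for $Y$, since every root on $Y$ is a multiple of $\alpha'$.
\end{proof}

\end{document}
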